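\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\seq}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diam}{Diam}

\begin{document}
\title{An elementary proof of H\"older stability\\
for the anisotropic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellassoued and Dos Santos Ferreira showed that, on a simple manifold of
dimension $n\ge2$, the potential and the conformal factor in the wave equation
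depend in a H\"older way on the Dirichlet-to-Neumann map. We give short proofs
of both estimates without microlocal analysis. For $H^1$ potentials, the
inversion of the normal operator of the ray transform is replaced by the
positivity of the index form and Young's inequality. For the conformal factor,
the positivity of the energy and Santal\'o's formula give the exponent $1/2$,
with no linearization.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stable recovery of a potential or a velocity from waves
observed at the boundary of a Riemannian manifold. Let $(\M,\g)$ be smooth and
compact, of dimension $n\ge2$, with outer unit normal $\nu$. Write
$Q=(0,T)\times\M$ and $\Sigma=(0,T)\times\p\M$. For a real potential
$q\in L^\infty(\M)$, consider
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
(\p_t^2-\Delta_\g+q)u=0 & \text{in } Q,\\
u(0,\cdot)=\p_tu(0,\cdot)=0 & \text{in } \M,\\
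u=f & \text{on } \Sigma.
\end{array}\right.
\end{equation}
The Dirichlet-to-Neumann map is $\Lambda_{\g,q}f=\p_\nu u|_\Sigma$, and
$\Lambda_\g=\Lambda_{\g,0}$. We ask how well $\Lambda_{\g,q}$ controls $q$, and
how well $\Lambda_{c\g}$ controls $c$.

Uniqueness is known in great generality through the boundary control method
\cite{BK,KKL}. In Euclidean space, Rakesh and Symes \cite{RS} reduced the
recovery of $q$ to the X-ray transform, and Sun \cite{Sun} studied its
stability. Stefanov and Uhlmann \cite{SU2} obtained H\"older stability for
generic simple metrics. The estimates considered here, for $q$ and $c$ on an
arbitrary simple manifold, are due to Bellassoued and Dos Santos Ferreira
\cite{BD}. Montalto \cite{Mo} later treated several coefficients at once, and
Arnaiz and Guillarmou \cite{AG} allowed trapping.

For the potential, the proofs in \cite{BD,Mo,AG} rest on a lower bound for the
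normal operator of the ray transform \cite{SU1}. That bound requires the
injectivity of the transform, a pseudodifferential parametrix and a compactness
argument. The work closest to ours is that of Bellassoued and Rezig \cite{BR},
who use instead the energy inequality of Mukhometov and Pestov. They also
recover a damping term, but they need a curvature restriction and $H^2$ bounds.
The energy inequality costs one derivative, so by itself it just fails to give
a H\"older estimate for $H^1$ potentials.

Our point is that this gap can be closed by an \emph{upper} bound for the ray
transform, which follows from Young's inequality. No operator has to be
inverted. The two ingredients are known in substance: Lemma~\ref{energy} is a
localized form of the Mukhometov--Pestov inequality \cite{Mu,Sh,PSU}, and
Lemma~\ref{average} expresses the half derivative gained by the ray transform
\cite{SU1}, as in velocity averaging \cite{GLPS}. We prove both from scratch.
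The wave equation enters through a short pulse and one application of Green's
formula. No backward problem is solved.

For the conformal factor, \cite{BD} combines solutions with two phases, a
linearization of the distance, the normal operator, and the estimate for
boundary distances in \cite{SU2}. The last of these uses boundary determination
and reflected waves, and is also the route taken in \cite{Mo}. We need none of
these tools. As in \cite{SU2}, we compare arrival times. Lemma~\ref{arrival} is
a quantitative relative of the observation of Bao and Zhang \cite{BZ} and of
Stefanov, Uhlmann and Vasy \cite{SUV} that nearby Dirichlet-to-Neumann maps
force equal travel times away from glancing rays. We derive it from the sign of
the energy. We then finish with a symmetric version of Croke's proof \cite{Cr}
of Mukhometov's conformal rigidity theorem \cite{Mu2}.

\subsection{Weak solutions of the wave equation}

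All functions are real valued. We use the following standard facts on the
direct problem \cite{LLT,KKL}. The map $\Lambda_{\g,q}$ is bounded from
$\{f\in H^1(\Sigma):f(0,\cdot)=0\}$ to $L^2(\Sigma)$, and $\norm{\cdot}$ denotes
the corresponding operator norm. Let $A_q=-\Delta_\g+q$, with domain
$H^2\cap H^1_0(\M)$. The solution of $(\p_t^2-\Delta_\g+q)w=F$ with zero initial
and boundary values satisfies
\begin{equation}\label{duhamel}
w(t)=\int_0^t\frac{\sin((t-s)\sqrt{A_q})}{\sqrt{A_q}}F(s)\dd s,
\qquad
\norm{\p_\nu w}_{L^2(\Sigma)}\le C_q\norm{F}_{L^2(Q)}.
\end{equation}
If $F\in\mathcal C^\infty([0,T];L^2(\M))$ vanishes near $t=0$, then
$w\in\mathcal C^\infty([0,T];H^2(\M))$.

Now let $q=0$ and $f\in\mathcal C_0^\infty(\Sigma)$. The solution of
\eqref{ibvp} travels with unit speed: it vanishes near $(t,x)$ if
$t<s+d_\g(x',x)$ for all $(s,x')\in\supp f$. Multiplying the equation by
$\p_tu$ gives
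\begin{equation}\label{passive}
\int_\Sigma\Lambda_\g f\,\p_tf
=\frac12\int_\M\big(|\p_tu|^2+|\nabla u|^2\big)\Big|_{t=T}\ \ge\ 0.
\end{equation}

\subsection{Statement of the main results}

\begin{definition}
The manifold $(\M,\g)$ is \emph{simple} if its boundary is strictly convex and
each map $\exp_x$, $x\in\M$, is a diffeomorphism from its domain onto $\M$.
\end{definition}

The admissible coefficients of \cite{BD} are the bounded potentials in
$\mathscr Q(M_0)$ and the conformal factors in $\mathscr C(M_0,k,\varepsilon)$,
where
\begin{gather*}
\mathscr Q(M_0)=\{q:\ \norm{q}_{H^1(\M)}\le M_0\},\\
\mathscr C(M_0,k,\varepsilon)=\{c\in\mathcal C^\infty(\M):\ c>0,\
\norm{1-c}_{\mathcal C^1}\le\varepsilon,\ \norm{c}_{\mathcal C^k}\le M_0\}.
\end{gather*}

\begin{theorem}\label{Th1}
Let $(\M,\g)$ be simple, $T>\Diam_\g\M$ and $M_0>0$. There is
$C=C(\M,\g,T,M_0)$ such that
\[
\norm{q_1-q_2}_{L^2(\M)}\le C\norm{\Lambda_{\g,q_1}-\Lambda_{\g,q_2}}^{1/(4n+28)}
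\]
for all bounded $q_1,q_2\in\mathscr Q(M_0)$ with $q_1=q_2$ on $\p\M$ and
\begin{equation}\label{lower}
A_{q_j}\ge-M_0,\qquad j=1,2.
\end{equation}
\end{theorem}

\begin{remark}
Although $\mathscr Q(M_0)$ records only the $H^1$ norm, the constants in the
proof of \cite[Theorem 1]{BD} also depend on $\norm{q_j}_{L^\infty}$, through
the energy estimate and the remainder terms. The bound
$\norm{q_j}_{L^\infty}\le M_0$ implies \eqref{lower}, so Theorem~\ref{Th1}
contains the result proved there, in every dimension. For $n\le5$, condition
\eqref{lower} follows, with a larger constant, from the $H^1$ bound alone.
Indeed $\int|q|w^2\le\norm{q}_{L^3}\norm{w}_{L^3}^2$, and $H^1$ embeds compactly
in $L^3$. For $n\ge6$ we do not claim a constant that depends only on the $H^1$
norms.
\end{remark}

\begin{theorem}\label{Th2}
Let $(\M,\g)$ be simple, $T>\Diam_\g\M$ and $M_0>0$. There is
$C=C(\M,\g,M_0)$ such that
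\[
\norm{1-c}_{L^2(\M)}\le C\norm{\Lambda_\g-\Lambda_{c\g}}^{1/2}
\]
whenever $c$ is smooth, $0<c\le M_0$, $c=1$ on $\p\M$, and $c\g$ is simple with
$\Diam_{c\g}\M<T$. In particular, there is $\varepsilon>0$ such that the
estimate holds for all $c\in\mathscr C(M_0,3,\varepsilon)$ with $c=1$ on $\p\M$.
\end{theorem}

The last assertion contains \cite[Theorem 2]{BD}.

\begin{corollary}
Under these hypotheses, $\Lambda_{\g,q_1}=\Lambda_{\g,q_2}$ implies $q_1=q_2$,
and $\Lambda_{c\g}=\Lambda_\g$ implies $c=1$.
\end{corollary}

The statements in \cite{BD} leave the exponents unspecified. Ours in
Theorem~\ref{Th1} is smaller than the value $1/16$ that can be read off from the
proof there. We do not revisit the application to spectral data in \cite{BD}.

Section~2 fixes the geometric notation. Section~3 contains the two estimates for
the ray transform, and Section~4 describes the pulses. Theorem~\ref{Th1} is
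proved in Section~5. Theorem~\ref{Th2} is proved in Section~6, which does not
use Sections~3 and~5.

\section{Preliminaries}

We recall some basic geometry of simple manifolds \cite{Sh,PSU}. A compact
connected manifold is simple exactly when it has strictly convex boundary, no
trapped geodesics and no conjugate points. These conditions persist under
$\mathcal C^2$-small changes of the metric. Two points $x,z$ are joined by a
unique geodesic, which is minimizing, and $\exp_x^{-1}z$ is smooth in $(x,z)$.

Let $S_x$ be the unit sphere in $T_x\M$, with measure $\mathrm d\theta$, gradient
$\nabla_\theta$ and Laplacian $\Delta_\theta$. For $(x,\theta)$ in the sphere
bundle $S\M$, let $\gamma_{x,\theta}$ be the corresponding geodesic and
$\tau(x,\theta)$ its exit time, which is smooth for interior $x$. Let $X$ be the
generator of the geodesic flow. On the set $\p_+S\M$ of inward unit vectors at
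the boundary, put $\mu=|\seq{\theta,\nu}|$. Santal\'o's formula is
\begin{equation}\label{santalo}
\int_{S\M}F=\int_{\p_+S\M}\int_0^{\tau(x,\theta)}
F(\gamma_{x,\theta}(t),\dot\gamma_{x,\theta}(t))\dd t\ \mu\dd\theta\dd S(x).
\end{equation}
On $\p_+S\M$ the function $\tau$ is smooth \cite[Lemma 4.1.1]{Sh} and vanishes
where $\mu$ does. Hence
\begin{equation}\label{chord}
\tau\le C\mu\quad\text{on }\p_+S\M.
\end{equation}

We extend $\M$ slightly to a simple manifold $\M_1$ with
$\M\subset\M_1^{\rm int}$ and $\Diam\M_1<T$. Normal coordinates identify
$\M_1^{\rm int}$ with an open subset of $\R^n$. Fix a compact neighbourhood
$\M'\subset\M_1^{\rm int}$ of $\M$ and a function
$\chi\in\mathcal C_0^\infty(\M_1^{\rm int})$ equal to $1$ near $\M'$, and set
\[
K=\supp\nabla\chi .
\]
This compact set is disjoint from $\M'$. The polar coordinates
$x=\exp_y(r\theta)$ are therefore smooth on $\M'$, with bounds that are uniform
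in $y\in K$. In Sections~3 and~5, $\tau$ is the exit time from $\M_1$.

\section{The geodesic ray transform}

For a bounded function $h$ supported in $\M'$, define
\[
\I h(x,\theta)=\int_0^{\tau(x,\theta)}h(\gamma_{x,\theta}(t))\dd t,
\qquad(x,\theta)\in S\M_1 .
\]

\begin{lemma}\label{energy}
If $h$ is smooth and supported in $\M'$, then
\[
\norm{h}_{L^2}^2\le C\int_K\int_{S_y}|\nabla_\theta\I h(y,\theta)|^2\dd\theta\dd v(y).
\]
\end{lemma}

\begin{proof}
Put $u=\I h$, so that $Xu=-h$. Let $\gamma:[0,L]\to\M_1$ be a maximal unit speed
geodesic. Primes denote covariant derivatives along $\gamma$, and
$RY=R(Y,\dot\gamma)\dot\gamma$ is the curvature operator. Let $Y$ be the normal
field with
\[
Y''+RY=(\nabla h)^\perp,\qquad Y(L)=Y'(L)=0,
\]
where $\perp$ is the projection orthogonal to $\dot\gamma$. For $0<t<L$ and
$\xi\perp\dot\gamma(t)$, let $J$ be the Jacobi field with $J(t)=0$ and
$J'(t)=\xi$. Differentiate under the integral defining $u$, recalling that $h$
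vanishes near $\p\M_1$, and integrate by parts twice:
\[
\seq{\nabla_\theta u(\gamma(t),\dot\gamma(t)),\xi}
=\int_t^L\seq{\nabla h,J}=\int_t^L\seq{Y''+RY,J}=\seq{Y(t),\xi}.
\]
So $Y=\nabla_\theta u$ along $(\gamma,\dot\gamma)$. The field $\chi Y$ vanishes
at both ends of $\gamma$. As there are no conjugate points, its index form is
nonnegative:
\[
0\le\int_0^L|(\chi Y)'|^2-\chi^2\seq{RY,Y}
=\int_0^L(\chi')^2|Y|^2-\chi^2\seq{Y''+RY,Y}.
\]
Since $\chi=1$ on $\supp h$, integration over all geodesics with
\eqref{santalo} gives
\[
\int_{S\M_1}\seq{\nabla h,\nabla_\theta u}
\le\int_{S\M_1}|\nabla\chi|^2|\nabla_\theta u|^2 .
\]
On each sphere, $Xh=\seq{\nabla h,\theta}$ is a linear function. Thus
$\nabla_\theta Xh=(\nabla h)^\perp$ and $-\Delta_\theta Xh=(n-1)Xh$. Integrating
by parts on the spheres and then along the flow, we see that the left side
equals
\[
(n-1)\int_{S\M_1}(Xh)\,u=-(n-1)\int_{S\M_1}h\,Xu=(n-1)\int_{S\M_1}h^2.
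\qedhere
\]
\end{proof}

\begin{lemma}\label{average}
Let $h$ be bounded and supported in $\M'$. Suppose that $h=\sum_i\p_iZ_i$ in
$\R^n$, with $Z\in L^2(\R^n;\R^n)$. Then for every $\delta>0$,
\[
\norm{\I h}_{L^2(S\M_1)}^2\le
C\big(\delta\norm{h}_{L^2}^2+\delta^{-1}\norm{Z}_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Along a maximal geodesic, $u=\I h$ satisfies $u'=-h$ and $u(L)=0$. Hence
$\int_0^Lu^2\dd t=2\int_0^Lt\,hu\dd t$, and \eqref{santalo} gives
\[
\norm{\I h}_{L^2}^2=2\int_{\M_1}h(x)\int_{S_x}\tau(x,-\theta)
\int_0^{\tau(x,\theta)}h(\exp_xr\theta)\dd r\dd\theta\dd v(x).
\]
Substitute $z=\exp_xw$, where $w=r\theta$ and
$\mathrm dr\dd\theta=|w|^{1-n}\dd w$. The right side becomes
$\iint k(x,z)h(x)h(z)\dd x\dd z$, with
\[
k(x,z)=m(x,z)\,\tau(x,-w/|w|)\,|w|^{1-n},\qquad w=\exp_x^{-1}z.
\]
Here $m$ is smooth. Since $\supp h\subset\M'$, we may take $m$ compactly
supported in $\M_1^{\rm int}\times\M_1^{\rm int}$. The factor after $m$ is smooth
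in $(x,w)$ for $w\ne0$ and homogeneous of degree $1-n$ in $w$. Also $|w|$ is
comparable to $|x-z|$. Therefore
$|\p_{x,z}^\beta k|\le C|x-z|^{1-n-|\beta|}$ for $|\beta|\le2$.

Fix $\zeta\in\mathcal C_0^\infty(\{|x|<2\})$ equal to $1$ on the unit ball, and
write $k=k_0+k_1$ with $k_0=\zeta((x-z)/\delta)k$. In the term with
$k_1\in\mathcal C_0^\infty(\R^{2n})$, integrate by parts once in $x$ and once in
$z$. This yields
\[
\norm{\I h}_{L^2}^2\le
C\iint_{|x-z|\le2\delta}\frac{|h(x)||h(z)|}{|x-z|^{n-1}}\dd x\dd z
+C\iint_{|x-z|\ge\delta}\frac{|Z(x)||Z(z)|}{|x-z|^{n+1}}\dd x\dd z.
\]
The two convolution kernels have $L^1$ norms $C\delta$ and $C\delta^{-1}$, so
Young's inequality finishes the proof.
\end{proof}

\section{Geometrical optics solutions}\label{GO}

We use classical progressing spherical waves. The amplitude is that of
\cite{BD}, but a short real pulse replaces the oscillation. Fix
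$\phi\in\mathcal C_0^\infty(0,1)$ with $\norm{\phi'}_{L^2}=1$. For
$0<\sigma<\min(1,T-\Diam\M_1)$, put $\Phi(s)=\sigma^{1/2}\phi(s/\sigma)$ and
$p=\Phi'$. Then
\begin{equation}\label{pulse}
\norm{\Phi}_{L^2}=\sigma\norm{\phi}_{L^2},\qquad
\norm{p}_{L^2}=1,\qquad
\norm{p'}_{L^2}=\sigma^{-1}\norm{\phi''}_{L^2}.
\end{equation}
Let $y\in\M_1^{\rm int}\setminus\M$, and write
$\mathrm dv=\alpha\dd r\dd\theta$ in polar coordinates centred at $y$. For
$b\in\mathcal C^\infty(S_y)$, set
\[
a_b=\alpha^{-1/2}b(\theta),\qquad W_b(t,x)=a_b(x)\,p(t-r).
\]
The function $W_b$ is smooth on $[0,T]\times\M$ and vanishes near $t=0$ and
$t=T$. Since $|\nabla r|=1$ and $\Delta_\g r=\p_r\log\alpha$, we have
$2\p_ra_b+a_b\Delta_\g r=0$. The terms containing $p''$ and $p'$ therefore
cancel when the wave operator is applied, which leaves
\begin{equation}\label{error}
(\p_t^2-\Delta_\g+q)W_b=(qa_b-\Delta_\g a_b)\,p(t-r).
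\end{equation}

\section{Stability estimate for the electric potential}

Let $q_1,q_2$ be as in Theorem~\ref{Th1}, and let
$E>\norm{\Lambda_{\g,q_1}-\Lambda_{\g,q_2}}$. The difference $q=q_1-q_2$ has zero
trace, so its extension by zero is bounded in $H^1(\R^n)$ by a constant. In this
section, constants depend only on $\M$, $\g$, $T$ and $M_0$.

\subsection{Preliminary estimate}

\begin{lemma}\label{data}
For $y\in K$, $b\in\mathcal C^\infty(S_y)$ and $\sigma$ as in Section~\ref{GO},
\[
\Big|\int_{S_y}\I q(y,\theta)\,b(\theta)\dd\theta\Big|
\le C\big(\sigma+E\sigma^{-1}\big)\norm{b}_{\mathcal C^2(S_y)}.
\]
\end{lemma}

\begin{proof}
Write $P_j=\p_t^2-\Delta_\g+q_j$, $U=W_1$, $V=W_b$ and $f=U|_\Sigma$. The
solution of \eqref{ibvp} with potential $q_j$ is $U+w_j$, where $w_j$ has zero
initial and boundary values and, by \eqref{error},
\[
P_jw_j=-P_jU=-\p_tG_j,\qquad G_j=(q_ja_1-\Delta_\g a_1)\,\Phi(t-r).
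\]
An integration by parts in Duhamel's formula \eqref{duhamel} gives
\[
w_j(t)=-\int_0^t\cos\big((t-s)\sqrt{A_{q_j}}\big)\,G_j(s)\dd s .
\]
By \eqref{lower}, the cosine has norm at most $\cosh(T\sqrt{M_0})$ on $L^2(\M)$.
Since $\norm{q_j}_{L^2}\le M_0$, we obtain from \eqref{pulse} and \eqref{error}
\begin{equation}\label{rem}
\norm{w_j}_{L^2(Q)}\le C\norm{G_j}_{L^2(Q)}\le C\sigma,\qquad
\norm{P_jV}_{L^2(Q)}\le C\norm{b}_{\mathcal C^2}.
\end{equation}
Green's formula for $w_j$ and $V$ reads
\[
\int_Q(P_jU)\,V=\int_\Sigma\p_\nu w_j\,V-\int_Qw_j\,P_jV .
\]
Subtracting the identities for $j=1,2$, we get
\[
\int_Qq\,UV=\int_\Sigma(\Lambda_{\g,q_1}-\Lambda_{\g,q_2})f\ V
-\int_Qw_1\,P_1V+\int_Qw_2\,P_2V .
\]
The left side equals $\int_{S_y}\I q\,b\dd\theta$, because
$UV\dd v=b\,p(t-r)^2\dd r\dd\theta$ and $\norm{p}_{L^2}=1$. On the right, use
\eqref{rem} together with $\norm{f}_{H^1(\Sigma)}\le C\sigma^{-1}$ and
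$\norm{V}_{L^2(\Sigma)}\le C\norm{b}_{\mathcal C^2}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th1}}

Since $\norm{q}_{L^2}\le2M_0$, we may assume that $E$ is small. Fix an even
$\eta\in\mathcal C_0^\infty(\R^n)$ of integral $1$, and put
\[
\delta=E^{1/(n+7)},\qquad q_\delta=\delta^{-n}\eta(\cdot/\delta)*q,\qquad
h=q-q_\delta .
\]
Both $q_\delta$ and $h$ are supported in $\M'$. The $H^1$ bound on $q$ gives
\begin{equation}\label{moll}
\norm{h}_{L^2}\le C\delta,\qquad\norm{q_\delta}_{H^2}\le C\delta^{-1},\qquad
\norm{q_\delta}_{\mathcal C^4}\le C\delta^{-3-n/2}.
\end{equation}
Define $Z$ by $\widehat Z=-i\xi|\xi|^{-2}\widehat h$, so that
$h=\sum_i\p_iZ_i$. As $\eta$ is even,
$|1-\widehat\eta(\delta\xi)|\le C\delta^2|\xi|^2$, and hence
$\norm{Z}_{L^2}\le C\delta^2$. Lemma~\ref{average} now gives
\begin{equation}\label{gain}
\norm{\I h}_{L^2(S\M_1)}\le C\delta^{3/2}.
\end{equation}

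For $y\in K$, let $b_y=-\Delta_\theta\I q_\delta(y,\cdot)$. Differentiating under
the integral in polar coordinates centred at $y$, we find from \eqref{moll} that
\[
\norm{b_y}_{L^2(S_y)}\le C\delta^{-1},\qquad
\norm{b_y}_{\mathcal C^2(S_y)}\le C\delta^{-3-n/2}.
\]
Apply Lemma~\ref{energy} to $q_\delta$ and integrate by parts on $S_y$. Then use
Lemma~\ref{data} with $\sigma=E^{1/2}$, and \eqref{gain}:
\begin{align*}
\norm{q_\delta}_{L^2}^2
&\le C\int_K\int_{S_y}\I q_\delta\ b_y
=C\int_K\int_{S_y}\I q\ b_y-C\int_K\int_{S_y}\I h\ b_y\\
&\le CE^{1/2}\delta^{-3-n/2}+C\delta^{3/2}\delta^{-1}\le C\delta^{1/2}.
\end{align*}
Thus $\norm{q}_{L^2}\le\norm{q_\delta}_{L^2}+\norm{h}_{L^2}\le
C\delta^{1/4}=CE^{1/(4n+28)}$. Letting $E$ decrease to
$\norm{\Lambda_{\g,q_1}-\Lambda_{\g,q_2}}$ proves Theorem~\ref{Th1}.\qed

\begin{remark}
If $\norm{q_j}_{L^\infty}\le M_0$, the proof of Lemma~\ref{data} works with
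$\norm{b}_{H^2}$ in place of $\norm{b}_{\mathcal C^2}$. Since
$\norm{b_y}_{H^2}\le C\delta^{-3}$, the exponent then becomes $1/28$ in every
dimension.
\end{remark}

\section{Stability estimate for the conformal factor}

Let $c$ be as in the first part of Theorem~\ref{Th2}, and put
$E=\norm{\Lambda_\g-\Lambda_{c\g}}$. As $c=1$ on $\p\M$, the two metrics have the
same unit normal and induce the same norms on $\Sigma$. We write
$(\g_1,\g_2)$ for the pair $\{\g,c\g\}$ taken in either order, and $d_1,d_2$ for
the corresponding distances. For distinct $x,z\in\p\M$, let $\mu_j(x,z)$ be the
smaller of the two values of $|\seq{\dot\gamma,\nu}|$ at the ends of the unit
speed $\g_j$-geodesic $\gamma$ from $x$ to $z$.

\subsection{Stability estimate for the boundary distance}

A pulse sent from $x$ carries energy out of the manifold at $z$. This cannot
happen for a metric in which the pulse has not yet arrived.

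\begin{lemma}\label{arrival}
If $x,z\in\p\M$ and $d_1(x,z)<d_2(x,z)$, then $\mu_1(x,z)\le2E$.
\end{lemma}

\begin{proof}
We use Section~\ref{GO} for the metric $\g_1$, with its own extension $\M_1$.
Prolong the $\g_1$-geodesic from $x$ to $z$ backwards to a point
$y\in\M_1^{\rm int}\setminus\M$. Take $b$ supported close to its direction at
$y$, with $\int_{S_y}b^2=1$. By strict convexity, each ray with direction in
$\supp b$ crosses $\p\M$ exactly twice, transversally. These rays enter through
a set $\Gamma_-$ near $x$ and leave through a set $\Gamma_+$ near $z$. On
$\Gamma_\pm$ we have $\pm\p_\nu r>0$ and $|\p_\nu r|\dd S=\alpha\dd\theta$. Let
$m$ be the minimum of $|\p_\nu r|$ on $\Gamma_-\cup\Gamma_+$, and split
$f=W_b|_\Sigma=f_-+f_+$ accordingly.

Keep $b$ fixed and let $\sigma\to0$, so that $N=\norm{p'}_{L^2}\to\infty$. Since
$\p_tW_b=a_bp'(t-r)$,
\begin{equation}\label{flux}
\int_\Sigma|\p_\nu r|\,(\p_tf_\pm)^2=N^2 .
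\end{equation}
Moreover, $\nabla W_b=-\p_tW_b\,\nabla r+O(1)$ in $L^2(\Sigma)$. It follows that
\begin{equation}\label{size}
\norm{\p_tf_\pm}_{L^2(\Sigma)}\le Nm^{-1/2},\qquad
\norm{f}_{H^1(\Sigma)}\le2Nm^{-1/2}+O(1).
\end{equation}
By \eqref{error}, $(\p_t^2-\Delta_{\g_1})W_b=O(1)$ in $L^2(Q)$. So
\eqref{duhamel} gives $\Lambda_{\g_1}f=\p_\nu W_b+O(1)$ in $L^2(\Sigma)$, and by
\eqref{flux},
\begin{equation}\label{out}
\int_\Sigma\Lambda_{\g_1}f\ \p_tf_+=-N^2+O(N).
\end{equation}

If $\supp b$ and $\sigma$ are small, then $f_-$ is supported close to the point
$(r(x),x)$ of $\Sigma$, and $f_+$ close to $(r(z),z)$. Now
$r(z)-r(x)=d_1(x,z)<d_2(x,z)$. By finite speed of propagation,
$\Lambda_{\g_2}f_-$ vanishes on $\supp f_+$. Hence, by \eqref{passive},
\begin{equation}\label{in}
\int_\Sigma\Lambda_{\g_2}f\ \p_tf_+=\int_\Sigma\Lambda_{\g_2}f_+\ \p_tf_+\ge0 .
\end{equation}
Subtracting \eqref{out} from \eqref{in} and using \eqref{size}, we obtain
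$N^2\le2EN^2/m+O(N)$. Therefore $m\le2E$. As $\supp b$ shrinks, $m$ tends to
$\mu_1(x,z)$.
\end{proof}

\begin{lemma}\label{distance}
The number $D=\max_{\p\M\times\p\M}|d_\g-d_{c\g}|$ satisfies $D\le CE$, with
$C=C(\M,\g,M_0)$.
\end{lemma}

\begin{proof}
Suppose that $D>0$, and order the metrics so that $D=d_2(x,z)-d_1(x,z)$ for some
$x,z\in\p\M$. Then $x\ne z$, and $(x,z)$ is a critical point of $d_2-d_1$ on
$\p\M\times\p\M$. By the first variation formula, the unit velocities of the two
geodesics from $x$ to $z$ have the same tangential components, at $x$ and at
$z$. Hence $\mu_2(x,z)=\mu_1(x,z)$, and this number is at most $2E$ by
Lemma~\ref{arrival}. Applying \eqref{chord} for the fixed metric $\g$, at the
end where the minimum is attained, we get $d_g(x,z)\le CE$. Finally,
$D\le d_2(x,z)\le\max(1,M_0^{1/2})\,d_\g(x,z)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th2}}

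Write $\g_2=\rho^2\g_1$. If $\gamma$ is a maximal unit speed $\g_1$-geodesic with
ends $x$ and $z$, its $\g_2$-length is at least $d_2(x,z)$. Thus
\[
\int_\gamma(1-\rho)\dd t\le d_1(x,z)-d_2(x,z)\le D .
\]
Santal\'o's formula \eqref{santalo} for $(\M,\g_1)$ turns this into
$\int_\M(1-\rho)\dd v_{\g_1}\le CD$, where $C$ depends only on $n$ and the volume
of $\p\M$. Put $s=\sqrt c$. The two orderings of the metrics give
\[
\int_\M(1-s)\dd v_\g\le CD,\qquad\int_\M(1-s^{-1})\,s^n\dd v_\g\le CD .
\]
We add these inequalities. Since $n\ge2$, we have
$(s-1)^2\le(s-1)(s^{n-1}-1)$, and so
\[
\int_\M(s-1)^2\dd v_\g\le\int_\M(s-1)(s^{n-1}-1)\dd v_\g\le2CD .
\]
As $|c-1|\le(1+M_0^{1/2})|s-1|$, Lemma~\ref{distance} yields
$\norm{1-c}_{L^2(\M)}\le CE^{1/2}$.

For the last assertion, let $c\in\mathscr C(M_0,3,\varepsilon)$. By
interpolation, $\norm{1-c}_{\mathcal C^2}\le C\varepsilon^{1/2}$. If
$\varepsilon$ is small, $c\g$ is therefore simple, and
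$\Diam_{c\g}\M\le(1+\varepsilon)^{1/2}\Diam_\g\M<T$. The first part then
applies.\qed

\end{document}
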